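\documentclass[oneside, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\roman*), font=\normalfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rel}{\operatorname{\mathscr{R}el}}
\newcommand{\Fun}{\operatorname{\mathscr{F}un}}
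\newcommand{\RegInd}{\mathrm{\mathscr{R}eg\mathscr{I}nd}}
\newcommand{\OrDag}{\mathrm{\mathscr{O}r\mathscr{D}ag}}
\newcommand{\Nom}{\mathrm{\mathscr{N}om}}
\newcommand{\Coup}{\mathrm{\mathscr{S}ub\mathscr{C}oup}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Ordered dagger categories of relations]{Ordered dagger categories of relations\\[2ex]\scriptsize The equivalence of oriented dagger categories and\\regular independence categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E08, 18M40, 18B10}

\begin{abstract}
Di Meglio, Heunen, Lemay, Perrone and Stein proved that epi-regular independence categories are 2-equivalent to dilatory dagger categories. They left open the extension to \emph{regular} independence categories, because it was unclear how to recognise the morphisms of such a category among its relations. We extend the 2-equivalence to all regular independence categories, which we show to be exactly the setting in which relations compose associatively. Their counterparts are ordered dagger categories with an \emph{orientation}, a class of functions that tabulates every morphism. In general the orientation cannot be recovered: two inequivalent regular independence categories can have isomorphic ordered dagger categories of relations. It is unique, and given by an explicit formula, whenever there is a terminal object or there are no non-invertible \emph{shifts}.
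\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A category of relations is built from a category of functions, and an axiomatic description of it ought to say how to get the functions back. The relations in a finitely complete regular category form a \emph{unitary tabular allegory}, in which the functions reappear as the \emph{maps}: the morphisms \(f\) with \(ff^\dagger \leq 1\) and \(1 \leq f^\dagger f\)~\cite[2.154]{FS}. Di Meglio, Heunen, Lemay, Perrone and Stein~\cite{DHLPS} found a second theory of this kind, suited to probability spaces and Hilbert spaces. It replaces pullbacks by the \emph{independent pullbacks} of Simpson~\cite{Sim18,Sim24}, and requires every morphism to be strong epic. The relations in such an \emph{epi-regular independence category} form a \emph{dilatory dagger category}, in which the functions reappear as the \emph{coisometries}: the morphisms \(f\) with \(ff^\dagger = 1\). Their main theorem~\cite[Thm.~4.12]{DHLPS} makes this correspondence a strict 2-equivalence.

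The same authors introduce \emph{regular independence categories}, which include both regular categories and epi-regular independence categories~\cite[Sec.~5.1]{DHLPS}. They leave the extension of their theorem open, and single out the obstacle: to characterise the morphisms of \(\C\) inside the poset-enriched dagger category \(\Rel(\C)\). Here are three examples in which these are neither the maps nor the coisometries.
\begin{itemize}
\item Equivariant relations between nominal sets can be composed using relatively separated products in place of pullbacks (Example~\ref{x:nom}).
\item Subcouplings of finite subprobability spaces are represented by spans of functions that do not overfill any point (Example~\ref{x:coup}).
\item Every group graded over \(\Z\) gives a category of relations with one object (Example~\ref{x:graded}).
\end{itemize}

We call a class of morphisms in an ordered dagger category an \emph{orientation} if, roughly, every morphism has a universal representation as a span in that class. Our main result, Theorem~\ref{t:main}, is a strict 2-adjoint 2-equivalence
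\begin{equation}\label{e:main}
\begin{tikzcd}[column sep=large]
\RegInd \arrow[r, "\Rel", shift left=2] \arrow[r, phantom, "\scriptstyle\bot"] & \OrDag \arrow[l, "\Fun", shift left=2]
\end{tikzcd}
\end{equation}
between all regular independence categories and all oriented dagger categories. The theorem of~\cite{DHLPS} is the case in which the order is discrete, and the classical correspondence lies in the case in which every function is a map (Corollary~\ref{c:special}). The hypothesis of regularity cannot be weakened: given independent pullbacks and span factorisations, it is equivalent to the associativity of composition of relations (Proposition~\ref{p:klein}).

One would like to remove the orientation from~\eqref{e:main}, by defining it in terms of composition, dagger and order. That is the characterisation asked for in~\cite{DHLPS}. Section~\ref{s:recover} shows that it does not exist in general, and supplies it in two broad cases.
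\begin{itemize}
\item There are regular independence categories \(\C\) and \(\C'\), not even equivalent as categories, whose ordered dagger categories of relations are isomorphic (Theorem~\ref{t:counter}).
\item If \(\C\) has a terminal object, then that object can be identified in \(\Rel(\C)\). The morphisms of \(\C\) are then the relations \(r\) with \(rr^\dagger \leq 1\) that commute with the greatest relations into it (Theorem~\ref{t:unit}). This is the generality of the classical theorem on unitary tabular allegories, and it covers the nominal and probabilistic examples.
\item Call \(r\) \emph{tight} if \(p \mapsto rp\) is an order isomorphism from the relations below \(1\) to those below \(r\). The morphisms of \(\C\) are the tight relations with \(rr^\dagger \leq 1\) if and only if every \emph{shift} in \(\C\) is invertible (Theorem~\ref{t:tight}). This holds in all regular categories and all epi-regular independence categories.
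\end{itemize}
Shifts are responsible for all of the ambiguity. Any two orientations differ by reversing a class of shifts (Proposition~\ref{p:compare}), and no reversal is possible when the shifts out of each object are bounded (Theorem~\ref{t:unique}). In both cases above, the orientation is therefore a property rather than a structure. We do not have a condition on \(\C\) alone that is both necessary and sufficient for uniqueness.

The proof of~\eqref{e:main} follows the plan of~\cite[Sec.~4]{DHLPS}. Tabulators, simple morphisms, domains and partial units are adapted from Freyd and Scedrov~\cite{FS}, and Proposition~\ref{p:klein} is an analogue of a theorem of Klein~\cite{Kle}. Keeping the functions as part of the data is standard for double categories of relations~\cite{Lam,HN} and for relational doctrines~\cite{DP}. In those frameworks, however, the graph of every function is a left adjoint. Here that would force every commutative square to be independent.

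\section{Oriented dagger categories}\label{s:oriented}

This section defines the dagger side of~\eqref{e:main} and develops the calculus used in the rest of the article. Categories are small relative to a suitable universe. A \emph{span} \((f,g)\) from \(A\) to \(B\) consists of morphisms \(f \colon X \to A\) and \(g \colon X \to B\), and \(X\) is its \emph{apex}. It \emph{factors through} \((f',g')\) if \((f,g) = (f'h,g'h)\) for some \(h\).

\subsection{Ordered dagger categories}

An \emph{ordered dagger category} is a dagger category with a partial order on each hom-set, for which composition and the dagger are monotone. A morphism \(r\) is \emph{simple} if \(rr^\dagger \leq 1\), \emph{coisometric} if \(rr^\dagger = 1\), and \emph{unitary} if \(r\) and \(r^\dagger\) are both coisometric. Simple morphisms are closed under composition. Write \(\down r\) for the poset of morphisms below \(r\), and \(\Sub(A)\) for \(\down 1_A\). The elements of \(\Sub(A)\) are called \emph{subidentities}; they need not be idempotent. A span \((f,g)\) \emph{represents} the morphism \(gf^\dagger\).

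Every allegory is an ordered dagger category, and so is every dagger category with the discrete order. We will follow two further examples.

\begin{example}\label{x:coup}
A \emph{finite subprobability space} \((A,\mu)\) is a finite set with strictly positive weights of sum at most \(1\). A \emph{subcoupling} \(r \colon (A,\mu) \to (B,\nu)\) is a function \(r \colon A \times B \to [0,1]\) with \(\sum_b r(a,b) \leq \mu(a)\) and \(\sum_a r(a,b) \leq \nu(b)\). Subcouplings form an ordered dagger category \(\Coup\), with
\[
(sr)(a,c) = \sum_{b \in B} \frac{r(a,b)\,s(b,c)}{\nu(b)}, \qquad r^\dagger(b,a) = r(a,b),
\]
and the pointwise order. The identity of \((A,\mu)\) is \(\mu\) placed on the diagonal.
\end{example}

\begin{example}\label{x:graded}
Let \(\Gamma\) be a group and let \(\deg \colon \Gamma \to \Z\) be a surjective homomorphism. The ordered dagger category \(\D_\Gamma\) has one object. Its morphisms are the pairs \((\gamma,k) \in \Gamma \times \Z\) such that \(k - \lvert\deg\gamma\rvert\) is even and nonnegative, and
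\[
(\gamma',k')(\gamma,k) = (\gamma'\gamma, k'+k), \qquad (\gamma,k)^\dagger = (\gamma^{-1},k).
\]
We put \((\gamma,k) \leq (\gamma',k')\) when \(\gamma = \gamma'\) and \(k \geq k'\). Replacing \(\deg\) by \(-\deg\) does not change \(\D_\Gamma\).
\end{example}

\subsection{Tabulators}

\begin{definition}\label{d:orientation}
Let \(\D\) be an ordered dagger category. Let \(\F\) be a wide subcategory that consists of simple morphisms and contains all unitaries, and call its morphisms \emph{functions}. A \emph{tabulator} of a morphism \(r\) is a span \((r_1,r_2)\) of functions such that
\begin{enumerate}[label=(T\arabic*)]
\item \(r_2 r_1^\dagger = r\);
\item for each span \((f,g)\) of functions with \(gf^\dagger \leq r\), there is a unique function \(h\) with \(f = r_1h\) and \(g = r_2h\); and
\item if \(p \leq 1\) and \(r_2 p r_1^\dagger = r\), then \(p = 1\).
\end{enumerate}
We call \(\F\) an \emph{orientation} if every morphism has a tabulator. An \emph{oriented dagger category} is an ordered dagger category \(\D\) together with an orientation, which is denoted \(\Fun(\D)\).
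\end{definition}

When the order is discrete and \(\F\) consists of all coisometries, (T3) is vacuous and a tabulator is exactly a \emph{dilator}~\cite[Def.~2.10]{DHLPS}.

\begin{example}\label{x:coup-tab}
Continuing Example~\ref{x:coup}, identify a set function \(\varphi \colon A \to B\) satisfying \(\varphi_*\mu \leq \nu\) with the subcoupling that puts weight \(\mu(a)\) at \((a,\varphi a)\). A span \((\varphi,\psi)\) of these with apex \((X,\lambda)\) represents the joint pushforward \((\varphi,\psi)_*\lambda\). In particular they are simple. A unitary \(r\) has at most one nonzero entry in each row and column, and that entry satisfies \(r(a,b)^2 = \mu(a)\nu(b)\), so \(r\) is a weight-preserving bijection.

These functions form an orientation. The tabulator of \(r\) is its support, weighted by \(r\), with the two projections. Conditions (T1) and (T2) follow from the formula for the morphism that a span represents. For (T3), a subidentity \(p\) of the apex is a weighting \(w \leq r\), and \(r_2pr_1^\dagger = w\).
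\end{example}

\begin{example}\label{x:graded-tab}
Continuing Example~\ref{x:graded}, identify each \(\gamma \in \Gamma\) of nonnegative degree with the simple morphism \((\gamma,\deg\gamma)\). These form a subcategory \(\Gamma_+\), which contains the unitaries \((\gamma,0)\). It is an orientation. Given \((\gamma,k)\), choose \(\alpha\) of degree \((k - \deg\gamma)/2\). Then \((\alpha,\gamma\alpha)\) is a span in \(\Gamma_+\) that represents \((\gamma,k)\). A span \((\varphi,\psi)\) in \(\Gamma_+\) represents a morphism below \((\gamma,k)\) exactly when \(\psi = \gamma\varphi\) and \(\deg\varphi \geq \deg\alpha\), so (T2) holds with \(h = \alpha^{-1}\varphi\). Inserting a subidentity \((1,2j)\) gives \((\gamma,k+2j)\), so (T3) holds.
\end{example}

For the rest of this section, fix an oriented dagger category. The words \emph{monic}, \emph{jointly monic} and \emph{invertible} refer to its category of functions.

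\begin{lemma}\label{l:tab}
Let \((r_1,r_2)\) be a tabulator of \(r\), and let \(h\) be a function into its apex.
\begin{enumerate}
\item The span \((r_1h,r_2h)\) represents \(r\) if and only if \(h\) is coisometric.
\item The span \((r_1,r_2)\) is jointly monic.
\item If \(h\) is unitary, then \((r_1h,r_2h)\) is a tabulator of \(r\).
\end{enumerate}
\end{lemma}

\begin{proof}
The span \((r_1h,r_2h)\) represents \(r_2(hh^\dagger)r_1^\dagger \leq r\). Thus (i) follows from (T3), and (ii) from the uniqueness in (T2). For (iii), condition (T2) transfers because \(h^\dagger\) is a function. Condition (T3) transfers because \(hph^\dagger = 1\) implies \(p = 1\).
\end{proof}

\begin{lemma}\label{l:basic}
Let \(f\), \(g\), \(u\) and \(v\) be functions.
\begin{enumerate}
\item The span \((1,f)\) is a tabulator of \(f\).
\item If \(gf^\dagger \leq 1\) or \(f \leq g\), then \(f = g\).
\item If \(gf^\dagger \leq v^\dagger u\), then \(uf = vg\).
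\item If \(f\) is monic, then \(f^\dagger\) is simple.
\item If \(f\) is coisometric and \(f^\dagger\) is simple, then \(f\) is unitary. Invertible functions are unitary.
\item If \((f,g)\) is jointly monic, then it is a tabulator of \(gf^\dagger\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let \((r_1,r_2)\) be a tabulator of \(f\). Then \((1,f) = (r_1h,r_2h)\) for a function \(h\), which is coisometric by Lemma~\ref{l:tab}(i). So \(r_1 = r_1hh^\dagger = h^\dagger\), and therefore \(h^\dagger h = 1\). Now use Lemma~\ref{l:tab}(iii).

For (ii), factor \((f,g)\) through the tabulator \((1,1)\) in the first case, and \((1,f)\) through the tabulator \((1,g)\) in the second.

For (iii), we have \(vg(uf)^\dagger \leq vv^\dagger uu^\dagger \leq 1\), so (ii) applies.

For (iv), let \((k_1,k_2)\) be a tabulator of \(f^\dagger f\). Then \(fk_1 = fk_2\) by (iii). Hence \(k_1 = k_2\), and \(f^\dagger f = k_1k_1^\dagger \leq 1\).

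For (v), we have \(f^\dagger f \leq 1\) and \(f(f^\dagger f) = f\). So \(f^\dagger f = 1\), by (T3) for the tabulator \((1,f)\). If \(f\) is invertible, then \(f^\dagger\) is simple by (iv), and \(1 = ff^{-1}(ff^{-1})^\dagger \leq ff^\dagger\).

For (vi), write \((f,g) = (r_1h,r_2h)\), where \((r_1,r_2)\) is a tabulator of \(gf^\dagger\). The function \(h\) is monic and coisometric. By (iv) and (v) it is unitary.
\end{proof}

\begin{lemma}\label{l:sub}
\leavevmode
\begin{enumerate}
\item Each subidentity \(p\) equals \(mm^\dagger\) for a monic function \(m\). In particular \(p^\dagger = p\).
\item Each function \(f\) equals \(me\) for a monic function \(m\) and a coisometric function \(e\), and then \(ff^\dagger = mm^\dagger\).
\item If \((r_1,r_2)\) is a tabulator of \(r\) with apex \(R\), then \(p \mapsto r_2pr_1^\dagger\) is an order isomorphism \(\Sub(R) \to \down r\).
\end{enumerate}
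\end{lemma}

\begin{proof}
A tabulator of a subidentity has equal legs by Lemma~\ref{l:basic}(ii), and is jointly monic. This proves (i). For (ii), factor \((f,f)\) through the tabulator of \(ff^\dagger\).

For (iii), the tabulator of any \(s \leq r\) has the form \((r_1h,r_2h)\), so \(s = r_2(hh^\dagger)r_1^\dagger\). Hence the map is surjective, and it is clearly monotone. Suppose that \(r_2p'r_1^\dagger \leq r_2pr_1^\dagger\), and write \(p = mm^\dagger\) and \(p' = m'm'^\dagger\) as in (i). The span \((r_1m,r_2m)\) is jointly monic, so it is a tabulator of \(r_2pr_1^\dagger\). Thus \((r_1m',r_2m')\) factors through it by some \(h\). Then \(m' = mh\), and so \(p' \leq p\).
\end{proof}

\subsection{Total morphisms}

By (T2) and Lemma~\ref{l:tab}(i), the subidentity \(ff^\dagger\) is the same for all spans \((f,g)\) of functions that represent a given morphism \(r\). We call it the \emph{domain} \(\dom r\) of \(r\), and call \(r\) \emph{total} if \(\dom r = 1\). Unlike simplicity, totality depends on the orientation.

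\begin{lemma}\label{l:total}
Let \((r_1,r_2)\) be a tabulator of \(r\).
\begin{enumerate}
\item If \(s \leq r\), then \(\dom s \leq \dom r\).
\item We have \(\dom(sr) \leq \dom r\). So if \(sr\) is total, then \(r\) is total.
\item The morphism \(r\) is simple if and only if \(r_1^\dagger\) is simple.
\item The morphism \(r\) is a function if and only if it is simple and total.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (T2). For (ii), let \((s_1,s_2)\) and \((p_1,p_2)\) be tabulators of \(s\) and \(s_1^\dagger r_2\). Then \((r_1p_1,s_2p_2)\) represents \(sr\), so \(\dom(sr) = r_1p_1p_1^\dagger r_1^\dagger \leq r_1r_1^\dagger\).

The \emph{if} direction of (iii) holds because \(r = r_2r_1^\dagger\). For the \emph{only if} direction, let \((k_1,k_2)\) be a tabulator of \(r_1^\dagger r_1\). Then \(r_1k_1 = r_1k_2\) by Lemma~\ref{l:basic}(iii). Also \(r_2k_2(r_2k_1)^\dagger = rr^\dagger \leq 1\), so \(r_2k_1 = r_2k_2\). Hence \(k_1 = k_2\) and \(r_1^\dagger r_1 \leq 1\).

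For (iv), a function \(f\) is represented by \((1,f)\), so it is total. If \(r\) is simple and total, then \(r_1\) is unitary by (iii) and Lemma~\ref{l:basic}(v). So \(r = r_2r_1^\dagger\) is a function.
\end{proof}

\section{Regular independence categories}\label{s:regular}

This section recalls the other side of~\eqref{e:main} from~\cite{DHLPS}, and shows that the functions of an oriented dagger category belong to it.

\subsection{Independent pullbacks}

We write \((f,g) \perp (u,v)\) to say that the square
\[
\begin{tikzcd}
X \arrow[r, "g"] \arrow[d, "f"'] & B \arrow[d, "v"] \\
A \arrow[r, "u"'] & C
\end{tikzcd}
\]
is independent. An \emph{independence category}~\cite[Def.~3.1]{DHLPS} is a category with a predicate \(\perp\) on squares such that
\begin{enumerate}[label=(I\arabic*)]
\item \((f,g) \perp (u,v)\) implies \(uf = vg\);
\item \((f,1) \perp (1,f)\);
\item \((f,a) \perp (u,g)\) and \((g,b) \perp (v,h)\) imply \((f,ba) \perp (vu,h)\);
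\item \((f,g) \perp (u,v)\) implies \((g,f) \perp (v,u)\); and
\item \((f,f) \perp (1,1)\).
\end{enumerate}
An \emph{independent pullback} of a cospan \((u,v)\) is a span \((p_1,p_2) \perp (u,v)\) through which every span \((f,g) \perp (u,v)\) factors uniquely. The first three parts of the next lemma are essentially~\cite[Lems.~3.11, 3.16 and~3.18]{DHLPS}.

\begin{lemma}\label{l:ind}
The following hold in every independence category.
\begin{enumerate}
\item If \((f,g) \perp (u,v)\), then \((fh,gh) \perp (u,v)\).
\item An independent pullback of \((u,v)\) is jointly monic, and \((f,g) \perp (u,v)\) if and only if \((f,g)\) factors through it.
\item The span \((1,f)\) is an independent pullback of \((f,1)\).
\item For invertible \(j\), we have \((jf,g) \perp (u,v)\) if and only if \((f,g) \perp (uj,v)\).
\end{enumerate}
\end{lemma}

\begin{proof}
By (I2) and (I4), \((1,g) \perp (g,1)\) for every \(g\). With (I1), this gives (iii). Pasting \((h,h) \perp (1,1)\) with it gives \((h,gh) \perp (g,1)\), that is, \((gh,h) \perp (1,g)\). Pasting this with \((g,f) \perp (v,u)\) gives (i), and (ii) follows.

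For (iv), part (i) and (I2) give \((1,j^{-1}) \perp (1,j)\). Pasting \((1,j) \perp (j,1)\) with it gives \((1,1) \perp (j,j)\). Pasting \((1,f) \perp (f,1)\) with that gives \((1,f) \perp (jf,j)\), that is, \((f,1) \perp (j,jf)\). One more pasting proves the \emph{only if} direction. The converse is the same statement for \(j^{-1}\).
\end{proof}

\subsection{Regularity}

Following~\cite{CKS,DHLPS}, a morphism \(e\) is \emph{strong epic} if, whenever \((fe,ge)\) factors through a jointly monic span, so does \((f,g)\). It is immediate that strong epimorphisms include the isomorphisms and are closed under composition, and that \(e\) is strong epic if \(ek\) is. A monic strong epimorphism \(e\) is invertible, because \((1,1)\) factors through \((e,e)\). A \emph{factorisation} of a span \((f,g)\) is an expression \((f,g) = (m_1e,m_2e)\) with \(e\) strong epic and \((m_1,m_2)\) jointly monic. It is unique up to isomorphism.

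\begin{definition}[{\cite[Sec.~5.1]{DHLPS}}]\label{d:regular}
An independence category is \emph{regular} if
\begin{enumerate}[label=(RI\arabic*)]
\item every cospan has an independent pullback, and these \emph{paste}: if \((p_1,p_2)\) and \((q_1,q_2)\) are independent pullbacks of \((u,v)\) and \((w,p_1)\), then \((q_1,p_2q_2)\) is an independent pullback of \((uw,v)\);
\item every span has a factorisation; and
\item if \((p_1,p_2)\) is an independent pullback of \((u,v)\) and \(v\) is strong epic, then \(p_1\) is strong epic.
\end{enumerate}
\end{definition}

In~\cite{DHLPS}, axiom (RI1) instead asks each cospan to have a \emph{strong} independent pullback: whenever \((f,g) \perp (uw,v)\), there must be a unique \(e\) with \((f,e) \perp (w,p_1)\) and \(p_2e = g\). The two formulations agree. Indeed, by Lemma~\ref{l:ind}(ii), such morphisms \(e = q_2h\) correspond to factorisations \(h\) of \((f,g)\) through \((q_1,p_2q_2)\). By Lemma~\ref{l:ind}(iv), the choice of \((p_1,p_2)\) is immaterial.

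\begin{proposition}\label{p:fun}
Let \(\D\) be an oriented dagger category. Then \(\Fun(\D)\) is a regular independence category, where
\[
(f,g) \perp (u,v) \quad\iff\quad gf^\dagger \leq v^\dagger u.
\]
The independent pullbacks of \((u,v)\) are the tabulators of \(v^\dagger u\), and the strong epimorphisms are the coisometric functions.
\end{proposition}

\begin{proof}
Axiom (I1) is Lemma~\ref{l:basic}(iii), axiom (I2) is trivial, (I4) follows by taking daggers, and (I5) says that functions are simple. For (I3), if \(af^\dagger \leq g^\dagger u\) and \(bg^\dagger \leq h^\dagger v\), then \(baf^\dagger \leq bg^\dagger u \leq h^\dagger vu\).

By (T1) and (T2), a tabulator of \(v^\dagger u\) is an independent pullback of \((u,v)\). Any other independent pullback differs from it by an invertible function, which is unitary, and so is also a tabulator. Now take \((p_1,p_2)\) and \((q_1,q_2)\) as in (RI1). The span \((q_1,p_2q_2)\) is jointly monic. Indeed, if its legs equalise \(x\) and \(y\), then so does \(p_1q_2 = wq_1\), hence so does \(q_2\), and thus \(x = y\). This span represents \(p_2q_2q_1^\dagger = p_2p_1^\dagger w = v^\dagger uw\). So (RI1) follows from Lemma~\ref{l:basic}(vi).

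Let \(e\) be a coisometric function, and suppose that \((fe,ge)\) factors through a jointly monic span \((m_1,m_2)\). Then \(gf^\dagger = ge(fe)^\dagger \leq m_2m_1^\dagger\), so \((f,g)\) factors through the tabulator \((m_1,m_2)\). Hence \(e\) is strong epic. Conversely, let \(e\) be strong epic, and write \(e = me'\) as in Lemma~\ref{l:sub}(ii). Then \((1,1)\) factors through \((m,m)\), so \(1 \leq mm^\dagger = ee^\dagger\).

Each span \((f,g)\) factors through the tabulator of \(gf^\dagger\) by a coisometric function. This proves (RI2). For (RI3), suppose that \(vv^\dagger = 1\). The span \((p_1,up_1) = (p_1,vp_2)\) represents \(vv^\dagger u = u\), and it factors through the tabulator \((1,u)\) by \(p_1\). So \(p_1\) is coisometric by Lemma~\ref{l:tab}(i).
\end{proof}

\section{The equivalence}\label{s:equivalence}

We first construct \(\Rel(\C)\) and show that \(\Rel\) and \(\Fun\) are mutually inverse on objects, up to isomorphism. We then add 1-cells and 2-cells, and identify the two known special cases.

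\subsection{Categories of relations}

Let \(\C\) be an independence category with independent pullbacks and factorisations of spans. A \emph{relation} is an isomorphism class of jointly monic spans. For any span \((f,g)\), let \([f,g]\) be the class of the jointly monic part of its factorisation. Order relations by factorisation of their jointly monic representatives. The definition of strong epimorphism gives, for jointly monic \((r_1,r_2)\),
\begin{equation}\label{e:order}
[f,g] \leq [r_1,r_2] \quad\iff\quad (f,g) \text{ factors through } (r_1,r_2).
\end{equation}
Hence \([fh,gh] \leq [f,g]\), with equality when \(h\) is strong epic. Put \([f,g]^\dagger = [g,f]\). For jointly monic spans \((r_1,r_2)\) and \((s_1,s_2)\), put
\begin{equation}\label{e:comp}
[s_1,s_2][r_1,r_2] = [r_1p_1,s_2p_2],
\end{equation}
where \((p_1,p_2)\) is an independent pullback of \((r_2,s_1)\). By Lemma~\ref{l:ind}(iv), this does not depend on the representatives. By Lemma~\ref{l:ind}(iii), \([1,1]\) is an identity.

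\begin{proposition}\label{p:klein}
The composition~\eqref{e:comp} is associative if and only if \(\C\) is regular. In that case the relations form an ordered dagger category \(\Rel(\C)\), and~\eqref{e:comp} holds for arbitrary spans.
\end{proposition}

\begin{proof}
For the \emph{if} direction, take arbitrary composable spans \(\rho = (r_1,r_2)\) and \(\sigma = (s_1,s_2)\), and let \(\sigma \circ \rho = (r_1p_1,s_2p_2)\). Let \(h\) be a morphism into the apex of \(\rho\), and let \((q_1,q_2)\) be an independent pullback of \((h,p_1)\). By (RI1),
\[
\sigma \circ (\rho h) \cong (r_1hq_1, s_2p_2q_2) = (\sigma \circ \rho)q_2.
\]
By (RI3) and (I4), \(q_2\) is strong epic if \(h\) is. So \([\sigma \circ (\rho h)] \leq [\sigma \circ \rho]\), with equality if \(h\) is strong epic. The same holds in the other variable by (I4). Thus \([\sigma \circ \rho]\) depends only on \([\sigma]\) and \([\rho]\), and does so monotonically.

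Given a third span \(\tau = (t_1,t_2)\), let \((v_1,v_2)\) and \((w_1,w_2)\) be independent pullbacks of \((s_2,t_1)\) and \((p_2,v_1)\). By (RI1) and (I4), both \(\tau \circ (\sigma \circ \rho)\) and \((\tau \circ \sigma) \circ \rho\) are isomorphic to \((r_1p_1w_1,t_2v_2w_2)\). So composition is associative. The dagger is monotone and involutive, and it reverses composition by (I4).

For the \emph{only if} direction, take \((p_1,p_2)\) and \((q_1,q_2)\) as in (RI1). Then
\[
[q_1,p_2q_2] = \bigl([v,1][1,u]\bigr)[1,w] = [v,1]\bigl([1,u][1,w]\bigr) = [v,1][1,uw].
\]
The right-hand side is the class of an independent pullback of \((uw,v)\). The span \((q_1,p_2q_2)\) is jointly monic, as in the proof of Proposition~\ref{p:fun}, so it is isomorphic to that independent pullback. This proves (RI1). If \(v\) is strong epic, then \([1,v][v,1] = [v,v] = [1,1]\), so
\[
[1,u] = [1,v]\bigl([v,1][1,u]\bigr) = [p_1,vp_2] = [p_1,up_1].
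\]
Hence \((p_1,up_1)\) factors through \((1,u)\) by a strong epimorphism, which can only be \(p_1\). This proves (RI3).
\end{proof}

The \emph{graph} of a morphism \(f\) of \(\C\) is the relation \([1,f]\).

\begin{proposition}\label{p:eta}
Let \(\C\) be a regular independence category. The graphs form an orientation of \(\Rel(\C)\), and \(f \mapsto [1,f]\) is an isomorphism of independence categories \(\eta_\C \colon \C \to \Fun(\Rel(\C))\).
\end{proposition}

\begin{proof}
By Lemma~\ref{l:ind}(iii), taking graphs is a functor, and
\begin{equation}\label{e:graphs}
[1,g][1,f]^\dagger = [f,g].
\end{equation}
This functor is clearly faithful. Graphs are simple because \([f,f] \leq [1,1]\).

Let \((r_1,r_2)\) be jointly monic. We claim that \(([1,r_1],[1,r_2])\) is a tabulator of \([r_1,r_2]\). Conditions (T1) and (T2) follow from~\eqref{e:graphs} and~\eqref{e:order}. For (T3), a subidentity has the form \([m,m]\) with \(m\) monic, and \([1,r_2][m,m][1,r_1]^\dagger = [r_1m,r_2m]\). The span \((r_1m,r_2m)\) is jointly monic, so if its class is \([r_1,r_2]\), then \(m\) is invertible.

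Next, suppose that \(r = [r_1,r_2]\) is unitary. Let \((k_1,k_2)\) and \((l_1,l_2)\) be independent pullbacks of \((r_1,r_1)\) and \((r_2,r_2)\). Since \([r_1l_1,r_1l_2] = r^\dagger r = [1,1]\), the morphism \(r_1l_1\) is strong epic, and hence so is \(r_1\). Since \([r_2k_1,r_2k_2] = rr^\dagger = [1,1]\), we have \(r_2k_1 = r_2k_2\). Also \(r_1k_1 = r_1k_2\), so \(k_1 = k_2\), and this morphism is strong epic by (RI3). Therefore \([1,r_1]^\dagger[1,r_1] = [k_1,k_1] = [1,1]\). So \([1,r_1]\) is split monic, and \(r_1\) is monic in \(\C\). Thus \(r_1\) is invertible and \(r\) is a graph.

Finally, \([1,v]^\dagger[1,u]\) is the class of an independent pullback of \((u,v)\). By~\eqref{e:order}, \eqref{e:graphs} and Lemma~\ref{l:ind}(ii), we have \([1,g][1,f]^\dagger \leq [1,v]^\dagger[1,u]\) if and only if \((f,g) \perp (u,v)\).
\end{proof}

\begin{proposition}\label{p:epsilon}
Let \(\D\) be an oriented dagger category. Then \([f,g] \mapsto gf^\dagger\) is an isomorphism of oriented dagger categories \(\varepsilon_\D \colon \Rel(\Fun(\D)) \to \D\).
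\end{proposition}

\begin{proof}
Strong epimorphisms in \(\Fun(\D)\) are coisometric, so the map is well defined. It is surjective because tabulators exist. It preserves and reflects the order by~\eqref{e:order}, Lemma~\ref{l:basic}(vi) and (T2), so it is also injective. It preserves identities and daggers, and it matches the graph of \(f\) with \(f\). It preserves composition because, in~\eqref{e:comp}, we have \(s_2p_2(r_1p_1)^\dagger = s_2s_1^\dagger r_2r_1^\dagger\).
\end{proof}

\subsection{Strict 2-equivalence of 2-categories}

The 2-category \(\RegInd\) has the regular independence categories as objects. Its 1-cells are the functors that preserve independent squares, independent pullbacks, jointly monic spans and strong epimorphisms. Its 2-cells \(\alpha \colon H \Rightarrow H'\) are the \emph{independent} natural transformations, meaning that \((\alpha_X,Hf) \perp (H'f,\alpha_Y)\) for all \(f \colon X \to Y\). They are closed under vertical composition by (I3) and (I4), and under whiskering because 1-cells preserve independence.

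The 2-category \(\OrDag\) has the oriented dagger categories as objects. Its 1-cells are the monotone dagger functors that preserve functions and tabulators. Its 2-cells \(\beta \colon K \Rightarrow K'\) are the families of functions \(\beta_X \colon KX \to K'X\) such that
\begin{equation}\label{e:oplax}
\beta_Y\,(Kr) \leq (K'r)\,\beta_X \qquad\text{for all } r \colon X \to Y.
\end{equation}
By Proposition~\ref{p:fun}, each 1-cell \(K\) restricts to a 1-cell \(\Fun(K)\) of \(\RegInd\). The next lemma shows that 2-cells can be composed as natural transformations.

\begin{lemma}\label{l:cells}
A family of functions \(\beta_X \colon KX \to K'X\) satisfies~\eqref{e:oplax} if and only if it is an independent natural transformation \(\Fun(K) \Rightarrow \Fun(K')\).
\end{lemma}

\begin{proof}
Let \(f \colon X \to Y\) be a function. By Lemma~\ref{l:basic}(ii), the instance of~\eqref{e:oplax} at \(f\) says that the naturality square commutes. The instance at \(f^\dagger\) is \(\beta_X(Kf)^\dagger \leq (K'f)^\dagger\beta_Y\), whose dagger says that the square is independent. Condition~\eqref{e:oplax} is closed under composition in \(r\), and every \(r\) has the form \(r_2r_1^\dagger\). So these instances imply all the others.
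\end{proof}

\begin{theorem}\label{t:main}
The constructions \(\Rel\) and \(\Fun\) extend to a strict 2-adjoint 2-equivalence between \(\RegInd\) and \(\OrDag\), with unit \(\eta\) and counit \(\varepsilon\).
\end{theorem}

\begin{proof}
By Lemma~\ref{l:cells}, \(\Fun\) is a 2-functor. For a 1-cell \(H\) of \(\RegInd\), put \(\Rel(H)[f,g] = [Hf,Hg]\). This is well defined and monotone because \(H\) preserves factorisations. It is a dagger functor because \(H\) preserves independent pullbacks. It preserves graphs, and it preserves tabulators because these are the jointly monic spans of graphs. For a 2-cell \(\alpha\), put \(\Rel(\alpha)_X = [1,\alpha_X]\). This is a 2-cell by Proposition~\ref{p:eta} and Lemma~\ref{l:cells}. Since taking graphs is functorial, \(\Rel\) is a 2-functor.

The components of \(\eta\) and \(\varepsilon\) preserve and reflect all of the structure, so they are invertible 1-cells. The transformation \(\eta\) is strictly 2-natural by the definitions of \(\Rel(H)\) and \(\Rel(\alpha)\). The transformation \(\varepsilon\) is strictly 2-natural because \(K(gf^\dagger) = Kg\,(Kf)^\dagger\) and \(\varepsilon[1,\beta_X] = \beta_X\). The two triangle identities are the equation \(\varepsilon[1,f] = f\) and equation~\eqref{e:graphs}.
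\end{proof}

\subsection{Dilatory dagger categories and allegories}

\begin{corollary}\label{c:special}
Let \(\D\) be an oriented dagger category.
\begin{enumerate}
\item Every morphism of \(\Fun(\D)\) is strong epic if and only if the order on \(\D\) is discrete. The functions are then exactly the coisometries.
\item Every commutative square in \(\Fun(\D)\) is independent if and only if every function is a map. The functions are then exactly the maps.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), if the order is discrete, then simple means coisometric and every morphism is total. So the functions are the coisometries by Lemma~\ref{l:total}(iv), and they are strong epic. Conversely, if all functions are coisometric, then all subidentities are identities by Lemma~\ref{l:sub}(i). So the order is discrete by Lemma~\ref{l:sub}(iii).

For (ii), the statement \((1,1) \perp (f,f)\) says that \(1 \leq f^\dagger f\). Conversely, if all functions are maps and \(uf = vg\), then \(gf^\dagger \leq v^\dagger vgf^\dagger = v^\dagger uff^\dagger \leq v^\dagger u\). Finally, every map is total by Lemma~\ref{l:total}(i) and (ii), and so is a function.
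\end{proof}

The epi-regular independence categories are the regular ones in which every morphism is strong epic, since their independent pullbacks paste~\cite[Lem.~3.30]{DHLPS}. In the discrete case, tabulators are dilators and~\eqref{e:oplax} is naturality. So Theorem~\ref{t:main} restricts in case~(i) to~\cite[Thm.~4.12]{DHLPS}. The categories in case~(ii) are the regular categories in the sense of~\cite{CKS}. On the finitely complete ones, \(\Rel\) and \(\Fun\) are the classical constructions of~\cite{FS}.

\section{Recovering the functions}\label{s:recover}

We now ask whether an ordered dagger category determines its orientation. Throughout this section, \(\Rel(\C)\) is regarded as an ordered dagger category with no further structure.

\subsection{A counterexample}

\begin{theorem}\label{t:counter}
\leavevmode
\begin{enumerate}
\item There is a regular independence category \(\C\) and an automorphism of \(\Rel(\C)\) that does not preserve graphs.
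\item There are regular independence categories \(\C\) and \(\C'\), not equivalent as categories, such that \(\Rel(\C) \cong \Rel(\C')\).
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Example~\ref{x:graded-tab} to both \(\deg\) and \(-\deg\). This gives two orientations \(\Gamma_+\) and \(\Gamma_-\) of \(\D_\Gamma\), isomorphic to the monoids of elements of nonnegative and of nonpositive degree. By Propositions~\ref{p:fun} and~\ref{p:epsilon}, both are regular independence categories, and \(\Rel(\Gamma_+) \cong \D_\Gamma \cong \Rel(\Gamma_-)\).

For (i), let \(\Gamma = \Z\). The automorphism \((\gamma,k) \mapsto (-\gamma,k)\) exchanges \(\Gamma_+\) and \(\Gamma_-\).

For (ii), let \(\Gamma = \Z/5 \rtimes \Z\) be generated by \(a\) and \(t\), with \(a^5 = 1\) and \(tat^{-1} = a^2\), and let \(\deg a = 0\) and \(\deg t = 1\). In both monoids the invertible elements are the five powers of \(a\). Call a non-invertible element irreducible if it is not a product of two non-invertible ones. In \(\Gamma_+\) the irreducible elements are the \(x = a^it\), and they satisfy \(xu = u^2x\) for all invertible \(u\). In \(\Gamma_-\) they are the \(x = a^it^{-1}\), and they satisfy \(xu = u^3x\). As \(a^2 \neq a^3\), the monoids are not isomorphic. So the one-object categories are not equivalent.
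\end{proof}

By (i), no condition expressed in terms of composition, dagger and order can pick out the graphs in every \(\Rel(\C)\). By (ii), no construction at all can recover \(\C\) from \(\Rel(\C)\). Some additional structure is therefore unavoidable in Theorem~\ref{t:main}.

\subsection{Tight morphisms}

\begin{definition}
A morphism \(r \colon A \to B\) in an ordered dagger category is \emph{tight} if \(p \mapsto rp\) is an order isomorphism \(\Sub(A) \to \down r\). A \emph{shift} in an oriented dagger category is a function \(n\) such that \(n^\dagger\) is simple and tight.
\end{definition}

Every function \(f \colon A \to B\) is tight, by Lemma~\ref{l:sub}(iii) for the tabulator \((1,f)\). So for each \(q \in \Sub(B)\) there is a unique \(f^*q \in \Sub(A)\) with
\[
qf = f\,(f^*q).
\]
The map \(f^*\) is monotone, and \((gf)^* = f^*g^*\). It is independent pullback of subobjects. Indeed, if \(q = mm^\dagger\) and \((p_1,p_2)\) is an independent pullback of \((f,m)\), then \(qf = mp_2p_1^\dagger = fp_1p_1^\dagger\).

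\begin{lemma}\label{l:tight}
The following hold in every oriented dagger category.
\begin{enumerate}
\item A morphism with tabulator \((r_1,r_2)\) is tight if and only if \(r_1^*\) is an order isomorphism.
\item A function \(n\) is a shift if and only if \(n^\dagger n \leq 1\) and \(n^*\) is an order isomorphism.
\item If \(n\) is a shift, then \(nn^\dagger\) is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Subidentities are self-adjoint, so \(r_2r_1^\dagger p = r_2(pr_1)^\dagger = r_2(r_1^*p)r_1^\dagger\). Thus (i) follows from Lemma~\ref{l:sub}(iii). Part (ii) is the case of the tabulator \((n,1)\).

For (iii), write \(n = me\) as in Lemma~\ref{l:sub}(ii), so that \(n^* = e^*m^*\). Since \(e(e^*q)e^\dagger = qee^\dagger = q\), the map \(e^*\) is an order embedding. It is surjective because \(n^*\) is. Hence \(e^*\) and \(m^*\) are order isomorphisms. Now apply (i) to the tabulator \((m,m)\) of \(nn^\dagger\).
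\end{proof}

By (ii), shifts can be described in the regular independence category alone. They are the morphisms \(n\) such that the independent pullback of \((n,n)\) has equal legs, and independent pullback along \(n\) is an isomorphism of subobject posets.

\begin{theorem}\label{t:tight}
The following properties of an oriented dagger category are equivalent:
\begin{enumerate}
\item the functions are exactly the simple tight morphisms;
\item every tight subidentity is an identity; and
\item every shift is invertible.
\end{enumerate}
They hold if \((1,1) \perp (m,m)\) for every monic function \(m\). They also hold if every poset \(\Sub(A)\) satisfies the descending chain condition.
\end{theorem}

\begin{proof}
For (i) implies (ii), a tight subidentity is simple, so it is a function below \(1\). It equals \(1\) by Lemma~\ref{l:basic}(ii).

For (ii) implies (iii), a shift \(n\) satisfies \(nn^\dagger = 1\) by Lemma~\ref{l:tight}(iii). It is unitary by Lemma~\ref{l:basic}(v).

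For (iii) implies (i), let \(r\) be simple and tight, with tabulator \((r_1,r_2)\). Then \(r_1\) is a shift, by Lemmas~\ref{l:total}(iii) and~\ref{l:tight}. So \(r_1\) is unitary and \(r\) is a function.

Finally, let \(p = mm^\dagger\) be a tight subidentity, with \(m\) monic. If \((1,1) \perp (m,m)\), then \(m^\dagger m = 1\). So \(pp = p1\), and tightness gives \(p = 1\). If instead \(p < 1\), then tightness gives the infinite descending chain \(1 > p > p^2 > \cdots\).
\end{proof}

The square \((1,1) \perp (m,m)\) is independent in a regular category because it commutes. It is independent in an epi-regular independence category because \(m\) is invertible. So Theorem~\ref{t:tight} gives a single definition of function that specialises both to maps and to coisometries. It also settles the example that accompanies the question in~\cite{DHLPS}.

\begin{example}\label{x:nom}
Call a commutative square \((f,g)\), \((u,v)\) of nominal sets independent if \(\supp(fx) \cap \supp(gx) = \supp(ufx)\) for all \(x\). This makes \(\Nom\) a regular independence category~\cite[Ex.~5.3]{DHLPS}. The independence structure is due to Simpson~\cite{Sim18}; see also~\cite{Wal}. Relations are equivariant subsets of products. The composite \(sr\) relates \(a\) to \(c\) when, for some \(b\),
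\[
(a,b) \in r, \qquad (b,c) \in s, \qquad\text{and}\qquad \supp a \cap \supp c \subseteq \supp b.
\]
Injective equivariant maps preserve supports, so \((1,1) \perp (m,m)\) for every monomorphism \(m\). Hence the graphs of equivariant maps are exactly the simple tight relations.
\end{example}

\subsection{Units}

Theorem~\ref{t:tight} does not apply to \(\Coup\), where half of any nonzero identity is tight. A terminal object offers a different test of totality, familiar from cartesian bicategories~\cite{CW} and Markov categories~\cite{Fri}. The difficulty is to find the terminal object without knowing the functions.

Following~\cite{FS}, call an object \(A\) a \emph{partial unit} if \(1_A\) is its greatest endomorphism.

\begin{definition}\label{d:unit}
A \emph{unit} of an ordered dagger category \(\D\) is a partial unit \(I\) such that
\begin{enumerate}[label=(U\arabic*)]
\item for each object \(A\), there is a greatest morphism \(t_A \colon A \to I\); and
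\item if \(A\) and \(B\) are partial units and \(t_At_A^\dagger = t_Bt_B^\dagger\), then there is a unitary \(A \to B\).
\end{enumerate}
Let \(\F_I\) be the class of simple morphisms \(r \colon A \to B\) with \(t_Br = t_A\).
\end{definition}

The class \(\F_I\) is a wide subcategory. It contains each unitary \(u\), because \(t_Bu \leq t_A\) and \(t_Au^\dagger \leq t_B\). So it is an orientation as soon as every morphism has a tabulator in it.

\begin{theorem}\label{t:unit}
Let \(\D\) be an ordered dagger category.
\begin{enumerate}
\item Let \(\F\) be an orientation of \(\D\) with a terminal object. Then the units of \(\D\) are exactly the terminal objects of \(\F\), and \(\F = \F_I\) for each unit \(I\).
\item If \(I\) is a unit of \(\D\), then \(I\) is terminal in \(\F_I\).
\end{enumerate}
\end{theorem}

\begin{proof}
We begin (i) with two observations. First, an object \(A\) is a partial unit if and only if it is \emph{subterminal}, that is, any two parallel functions into \(A\) are equal. One direction is Lemma~\ref{l:basic}(ii). For the other, each endomorphism of a subterminal object has a tabulator with equal legs. Second, a function \(k\) into a subterminal object is the greatest morphism of its hom-set. Indeed, if \(r\) is parallel to \(k\) and has tabulator \((r_1,r_2)\), then \(r_2 = kr_1\), and so \(r = kr_1r_1^\dagger \leq k\).

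Let \(T\) be terminal in \(\F\). It satisfies (U1), with \(t_A\) the unique function \(A \to T\). If \(A\) is subterminal, then \(t_A\) is monic, so \((t_A,t_A)\) is a tabulator of \(t_At_A^\dagger\). Tabulators are unique up to a unitary, so (U2) holds. Thus \(T\) is a unit. For \(r \colon A \to B\) with tabulator \((r_1,r_2)\),
\[
t_Br = t_Br_2r_1^\dagger = t_Ar_1r_1^\dagger = t_A \dom r.
\]
As \(t_A\) is tight, \(t_Br = t_A\) if and only if \(r\) is total. So \(\F = \F_T\) by Lemma~\ref{l:total}(iv).

Now let \(I\) be any unit. It is subterminal, so the function \(m \colon I \to T\) is monic. Since \(m\) is the greatest morphism \(I \to T\), its dagger is the greatest morphism \(T \to I\). By Lemmas~\ref{l:basic}(iv) and~\ref{l:sub}(i), \(m^\dagger m = kk^\dagger\) for a monic function \(k \colon K \to I\). Then \(K\) is subterminal, and \(k\) is the greatest morphism \(K \to I\). So (U2) for \(I\), applied to \(T\) and \(K\), provides a unitary \(u \colon T \to K\). The function \(mku\) is the identity of \(T\). Hence the monic function \(m\) is split epic, and \(I\) is terminal.

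For (ii), we have \(t_I = 1\). So \(t_A\) is simple and belongs to \(\F_I\). Any \(f \colon A \to I\) in \(\F_I\) satisfies \(f = t_If = t_A\).
\end{proof}

\begin{example}
Continuing Example~\ref{x:coup-tab}, the units of \(\Coup\) are the one-point spaces of weight \(1\). Every one-point space is a partial unit satisfying (U1), so (U2) cannot be omitted. The equation \(t_Br = t_A\) says that the first marginal of \(r\) is \(\mu\).
\end{example}

\subsection{Uniqueness of orientations}

In Theorem~\ref{t:counter}, every function is a shift and \(\Gamma_- = \Gamma_+^\dagger\). We now show that reversing shifts is the only way in which two orientations can differ.

\begin{proposition}\label{p:compare}
Let \(\F\) and \(\G\) be orientations of an ordered dagger category, and let \(\N\) be the subcategory of those \(n \in \F\) with \(n^\dagger \in \G\).
\begin{enumerate}
\item Each \(n \in \N\) is a shift for \(\F\), and \(n^\dagger\) is a shift for \(\G\).
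\item The \(\G\)-tabulator of each \(f \in \F\) has the form \((n^\dagger,p)\) with \(n \in \N\) and \(p \in \F \cap \G\). Symmetrically, the \(\F\)-tabulator of each \(g \in \G\) has the form \((n,p)\) with \(n \in \N\) and \(p \in \F \cap \G\).
\item For each \(n \in \N\) there is \(n' \in \N\) with \(n'^\dagger n' = nn^\dagger\).
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because the morphisms of any orientation are simple and tight. In the rest of the proof we repeatedly use Lemma~\ref{l:total}, for both orientations.

For (ii), let \((n^\dagger,p)\) be the \(\G\)-tabulator of \(f \in \F\), so that \(f = pn\). As \(f\) is simple, so is \(n\). As \(f\) is \(\F\)-total, so is \(n\). Hence \(n \in \N\). By symmetry, the \(\F\)-tabulator \((n_1,g)\) of \(p \in \G\) has \(n_1 \in \N\).

Since \(f = gn_1^\dagger n\), the morphism \(n_1^\dagger n\) is \(\F\)-total. So its \(\F\)-tabulator \((q_1,q_2)\) has \(q_1q_1^\dagger = 1\). Also \(nq_1 = n_1q_2\) by Lemma~\ref{l:basic}(iii). Therefore
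\[
n_1n_1^\dagger n = n_1q_2q_1^\dagger = nq_1q_1^\dagger = n.
\]
Taking daggers gives \(n^\dagger(n_1n_1^\dagger) = n^\dagger\). As \(n^\dagger\) is tight, \(n_1n_1^\dagger = 1\). So \(n_1\) is unitary by Lemma~\ref{l:basic}(v), and \(p = gn_1^\dagger\) belongs to \(\F\).

For (iii), write \(nn^\dagger = ww^\dagger\) with \(w\) monic in \(\G\). Then \(w^\dagger\) is simple by Lemma~\ref{l:basic}(iv). It suffices to show that \(w^\dagger\) is \(\F\)-total, for then we may take \(n' = w^\dagger\). By (ii), \(w = pv^\dagger\) with \(v \in \N\) and \(p \in \F \cap \G\). The \(\F\)-domain of \(w^\dagger = vp^\dagger\) is \(pp^\dagger\), so we must show that \(pp^\dagger = 1\).

Write \(p = me\) in \(\F\), with \(m\) monic and \(e\) coisometric. Then
\[
nn^\dagger = pv^\dagger vp^\dagger \leq pp^\dagger = mm^\dagger,
\]
so \(n = mh\) for some \(h\), by (T2) for \((m,m)\). Since \(n^\dagger = h^\dagger m^\dagger\) is \(\G\)-total, so is \(m^\dagger\). It is also simple, so \(m^\dagger \in \G\). Similarly \(e \in \G\), because \(e\) is simple and \(me = p\) is \(\G\)-total. Apply Lemma~\ref{l:basic}(iii) in \(\G\) to the equation \(p1^\dagger = (m^\dagger)^\dagger e\). This gives \(e = m^\dagger p\), and hence
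\[
m^\dagger m = m^\dagger mee^\dagger = m^\dagger pe^\dagger = ee^\dagger = 1.
\]
By Lemma~\ref{l:basic}(v) in \(\G\), the morphism \(m^\dagger\) is unitary. Thus \(pp^\dagger = mm^\dagger = 1\).
\end{proof}

Part (iii) says that a nontrivial reversal cannot stop: each reversed shift is followed by another. This suggests the following condition.

\begin{definition}
A regular independence category is \emph{bounded} if, for each object \(X\), there is a morphism \(g \colon X \to Y\) such that every shift \(n\) out of \(X\) satisfies \(g = hn\) for some \(h\).
\end{definition}

A category with a terminal object is bounded: let \(Y\) be terminal. A category in which all shifts are invertible is bounded: let \(g = 1\).

\begin{theorem}\label{t:unique}
An ordered dagger category with a bounded orientation has no other orientation.
\end{theorem}

\begin{proof}
Let \(\F\) be a bounded orientation, let \(\G\) be any orientation, and define \(\N\) as in Proposition~\ref{p:compare}. By part (ii) of that proposition, it suffices to show that every morphism in \(\N\) is unitary. Lemma~\ref{l:basic}(v), applied in \(\F\) and in \(\G\), shows that \(n \in \N\) is unitary as soon as \(nn^\dagger = 1\) or \(n^\dagger n = 1\).

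Suppose that \(n_0 \in \N\) is not unitary. Let \(g \in \F\) be a bound for the shifts out of its source, and let \((n^\dagger,p)\) be the \(\G\)-tabulator of \(g\). Then \(n \in \N\). There is a non-unitary \(n' \in \N\) that can be composed after \(n\). Indeed, if \(n\) is unitary, take \(n' = n_0n^\dagger\), and otherwise use Proposition~\ref{p:compare}(iii). Put \(q = n'^\dagger n'\), so that \(q < 1\).

The composite \(n'n \in \N\) is a shift, so \(g = hn'n\) for some \(h\). The \(\G\)-spans \((n^\dagger,p)\) and \(((n'n)^\dagger,1)\) represent \(g\) and \(n'n\). Taking \(\G\)-domains and using Lemma~\ref{l:total}(ii),
\[
n^\dagger n = \dom_\G(g) \leq \dom_\G(n'n) = n^\dagger qn \leq n^\dagger n.
\]
Hence \(n^\dagger n = n^\dagger qn = n^\dagger n\,(n^*q)\), where \(n^*\) is taken in \(\F\). But \(n^\dagger\) is a shift for \(\G\), so \(n^\dagger n\) is tight by Lemma~\ref{l:tight}(iii). Thus \(n^*q = 1 = n^*1\). As \(n^*\) is injective, \(q = 1\), which is a contradiction.
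\end{proof}

We conclude with the form of Theorem~\ref{t:main} in which the dagger side carries no structure beyond its order.

\begin{corollary}\label{c:intrinsic}
Theorem~\ref{t:main} restricts to strict 2-equivalences between the full sub-2-categories on
\begin{enumerate}
\item regular independence categories with a terminal object, and ordered dagger categories with a unit \(I\) such that every morphism has a tabulator in \(\F_I\);
\item regular independence categories whose shifts are invertible, and ordered dagger categories whose simple tight morphisms form an orientation; and
\item bounded regular independence categories, and ordered dagger categories that admit a bounded orientation.
\end{enumerate}
In each case the orientation is unique. In particular, if \(\C\) is bounded and \(\C'\) is any regular independence category with \(\Rel(\C) \cong \Rel(\C')\), then \(\C \cong \C'\) as independence categories.
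\end{corollary}

\begin{proof}
Combine Theorem~\ref{t:main} with Theorems~\ref{t:unit}, \ref{t:tight} and~\ref{t:unique}. For the last claim, an isomorphism carries the graphs of \(\C'\) to an orientation of \(\Rel(\C)\), which must consist of the graphs of \(\C\). It preserves and reflects independence by Proposition~\ref{p:eta}.
\end{proof}

\end{document}
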